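\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}

\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\\}

\title{Sequential Auctions are Walrasian in Large Anonymous Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who has many copies of each good and sells them one at a time by first price auctions, announcing the prices but not the winners. We show that a small amount of uncertainty about who is bidding forces {\em every} Bayes-Nash equilibrium to be nearly Walrasian. The welfare is nearly optimal, the average prices are nearly market clearing, and the revenue is asymptotically at least the minimal Walrasian revenue. The buyers have independent private valuations, which may include complements. The selling order is arbitrary, the seller needs no knowledge of the valuations, and no equilibrium refinement is used.

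The uncertainty we require is that a buyer is occasionally absent, and that an auction occasionally attracts a visitor who wants only the item on sale. The result fails if either condition is dropped, or if the winners are announced. With $k$ copies of each good it covers buyers who want $o(\sqrt{k})$ items, and for approximate equilibria this threshold is tight.
\end{abstract}
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

Flower markets, fish markets and ad exchanges sell huge numbers of similar items, one auction after another, to buyers who each want a small share of the supply. One would expect such markets to be competitive: each good should trade near its market clearing price, and go to the buyers who value it at that price. The theory of sequential auctions gives little support to this expectation. A buyer who wins an item changes the future of the game, and the other buyers can make him regret it.

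We begin from the work of Hassidim and Mansour \cite{HM} and the results around it, which give the following picture of sequential first price auctions.

\begin{enumerate}
\item For unit demand buyers the price of anarchy is a constant, both with full information \cite{PST} and in the Bayesian model \cite{ST}.
\item For unit demand buyers and full information, Hassidim and Mansour give an adaptive selling order under which the pure subgame perfect equilibrium that satisfies their refinement, optimistic conservative bidding, is the minimal Walrasian equilibrium.
\item Beyond unit demand the price of anarchy is linear in the number of items. This holds for additive buyers \cite{HM}, and for a mix of additive and unit demand buyers it survives the elimination of dominated strategies \cite{FLS}.
\end{enumerate}

Hassidim and Mansour point out three limits of their result. It covers unit demand only, as richer valuations bring in demand reduction. It does not treat the Bayesian model. Finally, the seller must know the valuations in order to choose the order. This leaves the following question.

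\smallskip
\noindent {\em When does a sequence of first price auctions produce the Walrasian outcome, if the valuations are general and private and the seller knows nothing about them?}
\smallskip

We answer this question for large markets. Size alone is not enough: there are arbitrarily large markets, in which every buyer wants just two items, that have an equilibrium where no buyer gets anything. Three further conditions are what is missing. The seller announces prices but not winners. Each buyer is absent with probability at least $\epsilon$. Each auction has a small chance, of order $\epsilon$, of attracting a {\em visitor}, who is a strategic bidder with a random value for that one item.

Our main result (Theorem \ref{thm:main}) is that under these conditions every equilibrium is nearly Walrasian, for every selling order. Suppose that there are at least $k$ copies of each good, that each buyer wants at most $d$ items, and that marginal values are at most $1$. If the bid increment is small and the visitors' values are well spread, then the welfare lost per item is
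\[ O\left( \left(\frac{d^2}{\epsilon k}\right)^{1/11} \right), \]
whatever the number of goods and buyers. The average prices are approximately Walrasian, and the revenue is approximately the Walrasian revenue (Corollary \ref{cor:prices}). When a fixed market is replicated, $\epsilon$ can be taken to zero and the price of anarchy tends to $1$ (Corollary \ref{cor:replica}). A seller can also produce both kinds of uncertainty herself. So the conclusion is available in the full information model as well (Appendix \ref{app:seller}).

The difficulty is that no buyer is small within a single auction. If he wins, somebody else loses and may retaliate. We show that a buyer can nevertheless acquire any small bundle at its average equilibrium price. He gives up his equilibrium role, which looks to the others like an absence. He then bids at rare random times, copying the equilibrium bids of a visitor with a suitable value. These bids win often enough, and they hardly change the distribution of what the others see.

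None of the three conditions can be dropped (Theorems \ref{thm:anon} and \ref{thm:absent}). The requirement $d=o(\sqrt{k})$ is also tight for approximate equilibria, which our main result covers (Theorem \ref{thm:size}).

\subsection{Related Work}

Sequential auctions with unit demand and private values go back to Milgrom and Weber \cite{MW}. Their price of anarchy was first studied by Paes Leme, Syrgkanis and Tardos \cite{PST}. Syrgkanis and Tardos \cite{ST} proved a bound of $2e/(e-1)$ for Bayesian unit demand buyers. Their deviation has a buyer imitate another type, an idea that we also use, but it gives no control over what happens after he takes his first item. For two buyers with concave valuations for identical items the efficiency is $1-1/e$, see \cite{AV} and the references there. Draft auctions \cite{DMS} obtain polylogarithmic bounds by letting a winner take many items at once. We know of no earlier result showing that all equilibria of a sequential item auction approach full efficiency for general valuations.

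The closest results concern large {\em one-shot} auctions. Swinkels \cite{Sw99,Sw01} proved asymptotic efficiency of multi-unit auctions for one good. Feldman, Immorlica, Lucier, Roughgarden and Syrgkanis \cite{FILRS} proved it for simultaneous uniform price auctions with general valuations; see also \cite{CT,HSV}. We take from these works the assumption of random absence, and the plan of showing that every buyer can secure his price taking utility. In a one-shot auction nobody can react to a deviation, and Theorem \ref{thm:anon} shows that absences alone do not suffice in our setting. Mean field models of repeated auctions \cite{IJS,BBW} construct particular equilibria in which bidders treat the competition as fixed. Our result is about all equilibria of the finite game.

That noise protects small players from punishment is the theme of the anti-folk theorems for repeated games \cite{Green,FLP,PRU}. These results fix a discount factor, let the population grow, and conclude that play is nearly myopic. Here there is no discounting, the horizon grows with the market, and play is far from myopic. Lemma \ref{lem:influence} is the standard fact that few of many independent players can be influential \cite{FLP,AS}. The idea of trading under the cover of random order flow is due to Kyle \cite{Kyle}.

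\subsection{Paper Organization}

Section \ref{sec:model} gives the model. Section \ref{sec:bad} shows what goes wrong without each of our three conditions. Section \ref{sec:main} states and proves the main theorem and derives the results on prices and revenue. Section \ref{sec:size} treats buyers who want more than $\sqrt{k}$ items. The appendices contain one deferred proof, the version in which the seller supplies the noise, and a discussion of what remains open.

\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Basic setting:} There are $\ell$ goods, and the seller has $k_j$ identical copies of good $j$. Let $\kk=(k_1,\ldots,k_\ell)$, and let $m=\sum_j k_j$ be the number of items. A bundle is a vector $S$ of nonnegative integers. A valuation $v$ has $v(0)=0$, and adding one item to a bundle increases $v$ by an amount in $[0,1]$. Complements are allowed. There are $n$ risk neutral buyers with quasi-linear utilities. Their types are independent, each drawn from its own distribution of finite support.

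\begin{definition}
The {\em size} of a bundle $S$ is $\sum_j S_j^2/k_j$. A valuation $v$ is {\em $\Lambda$-small} if every bundle $S$ contains a bundle $S'$ of size at most $\Lambda$ with $v(S')=v(S)$.
\end{definition}

If every good has at least $k$ copies, then a buyer who wants at most $d$ items is $(d^2/k)$-small. If he also wants at most one copy of each good, he is $(d/k)$-small.

\smallskip
\noindent{\bf The auction.} In each round $t=1,\ldots,m$ the seller offers one item in a first price auction. Bids are multiples of an increment $\gamma$, up to some cap which is at least $1$. A bid of $0$ means not bidding. Ties are broken uniformly at random. The seller announces only the highest bid $X_t$, which is $0$ if the item is unsold, and each bidder learns whether he won. The {\em public history} $h_t$ consists of the goods offered in rounds $1,\ldots,t$ and the prices $X_1,\ldots,X_{t-1}$. The {\em selling order} is any rule, possibly randomized, that chooses the next good from the goods and prices so far.

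\smallskip
\noindent{\bf Absences and visitors.} A buyer may have the type {\em absent}, in which case his valuation is zero and he never bids. Round $t$ may also have a {\em visitor}, who sees $h_t$, has a value $w_t\in(0,1]$ for the item on sale, and takes part in this round only. We write $w_t=0$ if there is no visitor. The variables $w_t$ have finite support, and are independent of each other, of the types and of the seller's randomization. We let $\rho\le 1/2$ be an upper bound on $\Pr[w_t>0]$.

Throughout, $\eta$ is an accuracy parameter such that $1/\eta$ is an integer and $\eta\le 1/4$. We assume that $\gamma\le\eta^2/4$, and that $\eta$ and $1/4$ are multiples of $\gamma$.

\begin{definition}
A market is {\em $(\epsilon,\eta)$-noisy} if every buyer is absent with probability at least $\epsilon>0$, and
\[ \Pr\big[(r-1)\eta<w_t\le r\eta\big]\ge\epsilon\eta \qquad\text{for all $t$ and all } r=1,\ldots,1/\eta. \]
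\end{definition}

The basic example, which we call {\em standard noise}, has each buyer absent with probability $\epsilon$, and a visitor in each round with probability $\rho=\epsilon$ whose value is uniform on $\{\eta,2\eta,\ldots,1\}$.

\smallskip
\noindent{\bf Solution concepts.} Strategies may be mixed. The {\em regret} of a buyer is the largest ex ante gain he can get by changing his strategy. A profile is an {\em $R$-equilibrium} if the buyers' regrets sum to at most $R$, and every visitor best responds at every public history of positive probability. Every Bayes-Nash equilibrium is a $0$-equilibrium, and hence so is every refinement of one. Such equilibria exist, since the game is finite.

For a given profile, let $U$ be the total expected utility of the buyers and $\Rev$ the expected revenue. Let $W$ be the expected welfare of the buyers and visitors together. The visitors account for at most $\rho m$ of it. Let $Y_t=\min\{X_t,1\}$, and define the {\em average price} of good $j$ by
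\[ p_j=\frac{1}{k_j}\,\E\Big[\sum_{t \text{ sells } j} Y_t\Big]. \]
Thus $\Rev\ge p\cdot\kk$.

\smallskip
\noindent{\bf Walrasian Equilibrium.} A {\em fractional allocation} gives each type of each buyer a lottery over bundles. It is {\em feasible} for a supply vector $y\ge0$ if the expected number of copies of each good $j$ that it hands out is at most $y_j$. Let $\OPT(y)$ be the largest expected value, to the buyers, of a feasible fractional allocation, and let $\OPT=\OPT(\kk)$. The function $\OPT(\cdot)$ is concave, and $\OPT$ is at least the expected value of the best integral allocation to the buyers.

A price vector $p^*\ge 0$ is {\em Walrasian} for $y$ if some feasible fractional allocation gives every type only bundles that maximize $v(S)-p^*\cdot S$, and exhausts every good of positive price. By linear programming duality such prices exist, and they are exactly the nonnegative vectors satisfying
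\begin{equation}\label{eq:super}
\OPT(y')\le \OPT(y)+p^*\cdot(y'-y)\qquad\text{for all } y'\ge0 .
\end{equation}
The {\em minimal Walrasian revenue} is the minimum of $p^*\cdot\kk$ over the Walrasian prices for $\kk$.

\section{Bad Equilibria in Large Markets}\label{sec:bad}

We first show that a large market need not be competitive. In this section $\epsilon$, $\eta$ and $\gamma$ are fixed, with $\epsilon\le 1/24$, and $k$ is large. The first example is in the spirit of the zero price equilibria for complements in \cite{HM}.

\begin{theorem}\label{thm:anon}
Take standard noise, but suppose either that the winners are announced or that there are no visitors. Then there is a market with $(2/k)$-small valuations and $\OPT=m/2$ that has a Bayes-Nash equilibrium in which no buyer wins any item.
\end{theorem}

\begin{proof}
The seller offers $k$ copies of a good $A$ and then $k$ copies of a good $B$. There are $2k$ buyers. A present buyer has value $1$ if he holds both goods, and $0$ otherwise. So $\OPT=k$.

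In both cases it becomes public when a buyer wins a copy of $A$. Until this happens no buyer bids, and visitors, if there are any, bid $\gamma$. If it happens, every present buyer bids $1$ on every copy of $B$. The visitors are best responding on the equilibrium path. A buyer who wins no copy of $A$ cannot gain. A buyer who wins one pays at least $\gamma$, and must then pay at least $1$ for a copy of $B$ unless all other buyers are absent. His expected gain is at most $\epsilon^{2k-1}-\gamma$, which is negative for large $k$.
\end{proof}

Visitors make an unexpected purchase hard to detect. Absences are needed to hide the opposite deviation, in which a buyer fails to make a purchase that is expected of him.

\begin{theorem}\label{thm:absent}
Take the visitors of standard noise and announce only prices, but suppose that no buyer is ever absent. Then there is a market with unit demand, $(1/k)$-small valuations that has a Bayes-Nash equilibrium with $W\le\frac{9}{10}\OPT$, where $\OPT=5m/12$.
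\end{theorem}

This theorem is proven in Appendix \ref{app:absent}.

\section{Large Anonymous Markets}\label{sec:main}

Our main theorem says that the buyers, taken together, do almost as well as if they could buy freely at the average prices.

\begin{theorem}\label{thm:main}
Consider an $(\epsilon,\eta)$-noisy market in which all valuations are $\Lambda$-small, where
\[ \Lambda\le \epsilon\eta^{11}/64 . \]
For every selling order, every $R$-equilibrium and every supply vector $0\le y\le2\kk$,
\begin{equation}\label{eq:main}
U\ \ge\ \OPT(y)-p\cdot y-\eta\Big(m+9\sum_j y_j\Big)-R .
\end{equation}
In particular,
\[ W\ \ge\ \OPT-10\eta m-R . \]
\end{theorem}

Fix a selling order and an $R$-equilibrium. Unless we say otherwise, probabilities and expectations refer to this equilibrium. A bundle of size at most $\Lambda$ satisfies
\begin{equation}\label{eq:small}
S_j\le S_j^2\le\Lambda k_j \qquad\text{for all } j .
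\end{equation}
It therefore contains only goods with $k_j\ge1/\Lambda$. These are the only goods that our deviations try to buy.

\subsection{The Bids of the Visitors}

A deviating buyer may only use bids that a visitor could have placed, and we do not know the visitors' strategies. We show that their incentives force them to supply useful bids.

At a public history $h_t$ of positive probability, define
\[ \mu_t=\E[Y_t\mid h_t],\qquad r_t=\lceil \mu_t/\eta\rceil,\qquad c_t=\min\{1,(r_t+4)\eta\}. \]
We call $r_t$ the {\em level} of round $t$. Note that $c_t\le\mu_t+5\eta$. The round is {\em cheap} if $(r_t+4)\eta\le1$. For a cheap round, let $\beta_t$ be the distribution of the visitor's bid at $h_t$, conditioned on
\begin{equation}\label{eq:interval}
(r_t+3)\eta<w_t\le(r_t+4)\eta .
\end{equation}
All of these objects are functions of $h_t$. Let $q=\eta^2/4$.

\begin{lemma}\label{lem:visitor}
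In a cheap round, every bid $b$ in the support of $\beta_t$ satisfies $0<b\le c_t$ and $\Pr[X_t<b\mid h_t]\ge q$.
\end{lemma}

\begin{proof}
We condition on $h_t$ throughout, and write $r=r_t$. Let $T$ be the highest bid of a buyer, which is independent of the visitor's value and bid. Let $x=(r+1)\eta$, and note that $x<1$. By Markov's inequality,
\[ \Pr[X_t\ge x]=\Pr[Y_t\ge x]\le \frac{r}{r+1}\le1-\eta . \]
Hence $\Pr[T<x]\ge\eta$. A visitor whose value $w$ satisfies (\ref{eq:interval}) can bid $x$ and get utility at least $2\eta^2$. So any bid $b$ that he uses gives him utility at least $\eta^2$. Since $w\le1$, this implies that $0<b\le w-\eta^2\le c_t$, and that $b$ wins with probability at least $\eta^2$.

It remains to show that $b$ does not win mostly through ties. Let $s=\Pr[T<b]$ and $z=\Pr[T=b]$, so that $s+z\ge\eta^2$. The bid $b$ wins with probability at most $s+z/2$. The bid $b+\gamma$ is legal, and wins with probability at least $s+z$. Therefore
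\[ (w-b-\gamma)(s+z)\le(w-b)(s+z/2). \]
This gives $z\le 2\gamma(s+z)/(w-b)\le(s+z)/2$, and so $s\ge\eta^2/2$. Finally, $\Pr[X_t<b]\ge\Pr[w_t=0]\cdot s\ge\eta^2/4$.
\end{proof}

In a cheap round, let $F_t(x)$ be the probability that a bid drawn from $\beta_t$ is strictly larger than $x$. By Lemma \ref{lem:visitor},
\begin{equation}\label{eq:F}
\E[F_t(X_t)\mid h_t]\ge q .
\end{equation}

\subsection{Buying at the Average Price ({\tt Blend-In})}

For each good $j$ set
\[ L_j=\lceil\eta^2k_j\rceil \qquad\text{and}\qquad \alpha_j=\frac{2}{\eta qL_j}. \]
For $a=1,\ldots,k_j$, let $t(j,a)$ be the round in which the $a$-th copy of good $j$ is offered. We define a set of rounds $I(j,a)$, the {\em window} of this copy. If round $t(j,a)$ is not cheap, the window is empty. Otherwise it consists of the first $L_j$ rounds, from $t(j,a)$ on, that sell good $j$ and have the same level as $t(j,a)$. If there are fewer than $L_j$ such rounds, it consists of all of them. Whether round $t$ belongs to $I(j,a)$ is determined by $h_t$.

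We can now describe the strategy {\tt Blend-In}$(S)$, for a target bundle $S$ of size at most $\Lambda$.

\begin{enumerate}
\item For each good $j$ the buyer creates $S_j$ {\em tasks}. Each of them independently picks a uniformly random {\em start} $a\in\{1,\ldots,k_j\}$. The task is {\em active} in the rounds of $I(j,a)$, until it is fulfilled.
\item In a round that sells good $j$, he selects at most one task, each active task being selected with probability $\alpha_j$.
\item If a task is selected he draws his bid from $\beta_t$, and if he wins then that task is {\em fulfilled}. If no task is selected he does not bid.
\end{enumerate}

Step 2 is possible because $S_j\alpha_j\le 8\Lambda/\eta^5\le1$, by (\ref{eq:small}). At public histories of equilibrium probability zero the buyer does not bid. The proof of Lemma \ref{lem:hide} shows that they are never reached.

We will bound the cost of a task by a function of the public history. Call the copy $(j,a)$ {\em easy} if
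\[ \sum_{t\in I(j,a)}F_t(X_t)\ \ge\ qL_j/2 . \]
Let $C_{j,a}=c_{t(j,a)}$ if $(j,a)$ is easy, and $C_{j,a}=1$ otherwise. Let
\[ Z_j=\frac1{k_j}\sum_{a=1}^{k_j}C_{j,a}\ \in[0,1]. \]

\begin{lemma}\label{lem:Z}
If $k_j\ge1/\Lambda$ then $\E[Z_j]\le p_j+7\eta$.
\end{lemma}

\begin{proof}
The event $t(j,a)=t$ is determined by $h_t$, so $\E[\mu_{t(j,a)}]=\E[Y_{t(j,a)}]$. Hence the average of $\E[c_{t(j,a)}]$ over $a$ is at most $p_j+5\eta$. If round $t(j,a)$ is not cheap then $C_{j,a}=c_{t(j,a)}=1$. It remains to count the copies that are offered in a cheap round and are not easy, as each of them adds at most $1$.

First consider such copies whose window has fewer than $L_j$ rounds. There are at most $L_j-1<\eta^2k_j$ of them at each level, and there are fewer than $1/\eta$ cheap levels. So they form at most an $\eta$ fraction of the copies.

Now fix $a$, and let
\[ M=\sum_{t\in I(j,a)}\big(F_t(X_t)-\E[F_t(X_t)\mid h_t]\big). \]
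This is a sum of martingale differences over at most $L_j$ rounds, each with conditional variance at most $1/4$. So $\E[M^2]\le L_j/4$. If the window has $L_j$ rounds and the copy is not easy, then $M<-qL_j/2$ by (\ref{eq:F}). By Chebyshev's inequality this has probability at most
\[ \frac{1}{q^2L_j}\le\frac{16\Lambda}{\eta^6}\le\eta . \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We compare the deviation with the equilibrium in two steps. First, a buyer who plays {\tt Blend-In} looks almost like an absent buyer. Second, the absence of a typical buyer hardly affects $Z_j$.

\begin{lemma}\label{lem:hide}
Suppose that buyer $i$ plays {\tt Blend-In}$(S)$, with the starts of all tasks fixed arbitrarily, and that everyone else follows the equilibrium. Then the distribution of the complete public history is within total variation distance $\eta$ of its equilibrium distribution conditioned on $i$ being absent.
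\end{lemma}

\begin{proof}
We implement the tie breaking by attaching an independent uniform label in $[0,1]$ to every bid, and comparing the pairs (bid, label) lexicographically. Let $O_t$ be the labelled bid of the visitor if buyer $i$ does not bid in round $t$, and the higher of their two labelled bids if he does. A missing visitor bids $0$.

Let $\omega$ consist of the types, random choices and labels of the other buyers, together with the seller's randomization. It has the same distribution whether $i$ is absent or deviates. The other buyers see only the public history and their own bids and wins. So by induction, $\omega$ and $O_1,\ldots,O_{t-1}$ determine $h_t$ and everything that they have seen, and they do so through the same function in both experiments. Here we use that winners are not announced. It is therefore enough to compare the two distributions of $(\omega,O_1,\ldots,O_m)$.

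Let $\pi_t$ be the distribution of the visitor's labelled bid at $h_t$, averaged over $w_t$. When $i$ is absent, the distribution of $O_t$ given $\omega$ and the past is $\pi_t$. When $i$ deviates, condition also on the number $A_t$ of his active tasks, and let $j$ be the good on sale. If $A_t=0$ the distribution of $O_t$ is again $\pi_t$. Otherwise it is
\[ \pi'_t=(1-\delta_t)\pi_t+\delta_t\pi''_t,\qquad \delta_t=A_t\alpha_j, \]
where $\pi''_t$ is the distribution of the higher of two independent labelled bids, one from $\pi_t$ and one from $\beta_t$.

The higher bid is one of the two, so $\pi''_t\le\pi_t+\beta_t$ as measures on labelled bids. The event (\ref{eq:interval}) has probability at least $\epsilon\eta$, so $\beta_t\le\pi_t/(\epsilon\eta)$. Hence $\pi_t''$ has density at most $2/(\epsilon\eta)$ with respect to $\pi_t$. By induction, the deviation thus reaches only public histories that have positive probability when $i$ is absent, and these have positive probability in equilibrium.

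Relative entropy is at most the $\chi^2$ divergence, so
\[ \KL(\pi'_t\,\|\,\pi_t)\le\chi^2(\pi'_t\,\|\,\pi_t)=\delta_t^2\,\chi^2(\pi''_t\,\|\,\pi_t)\le\frac{2\delta_t^2}{\epsilon\eta}. \]
By the convexity of relative entropy we may average this bound over $A_t$. By the chain rule, the relative entropy between the two distributions of $(\omega,O_1,\ldots,O_m)$ is then at most $2/(\epsilon\eta)$ times the expectation of $\sum_t\delta_t^2$ under the deviation.

In the rounds that sell good $j$ we have $A_t\le S_j$, and each task is active in at most $L_j$ of them. So we always have
\[ \sum_t\delta_t^2\ \le\ \sum_j\alpha_j^2S_j^2L_j\ =\ \sum_j\frac{64S_j^2}{\eta^6L_j}\ \le\ \frac{64\Lambda}{\eta^8}. \]
The relative entropy is therefore at most $128\Lambda/(\epsilon\eta^9)\le2\eta^2$. By Pinsker's inequality, the total variation distance is at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:buy}
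If buyer $i$ has valuation $v$ and plays {\tt Blend-In}$(S)$, then his expected utility is at least
\[ v(S)-\sum_jS_j\big(\E[Z_j\mid i\text{ is absent}]+2\eta\big). \]
\end{lemma}

\begin{proof}
Define the {\em cost} of a task to be the price paid for it if it is fulfilled, and $1$ otherwise. Marginal values are at most $1$, so the buyer's utility is at least $v(S)$ minus the total cost.

Fix the starts of all tasks, and consider a task for good $j$ with start $a$. All rounds in its window have the same level. So by Lemma \ref{lem:visitor}, every bid made for it is at most $c_{t(j,a)}\le1$. Its cost is therefore at most $C_{j,a}$, unless $(j,a)$ is easy and the task is never fulfilled.

We show that this exception has probability at most $\eta$. Let $X_t^-$ be the highest bid in round $t$ of a bidder other than $i$. Given the past and $X_t^-$, an active task is fulfilled with probability at least $\alpha_jF_t(X_t^-)$. Since $(1-x)e^x\le1$, the process
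\[ G_t=\mathbf{1}[\text{the task is unfulfilled after round }t]\cdot\exp\Big(\alpha_j\sum_{s\in I(j,a),\ s\le t}F_s(X_s^-)\Big) \]
is a supermartingale under the deviation, with $G_0=1$. We have $X_s^-\le X_s$, and so $F_s(X_s^-)\ge F_s(X_s)$. In the exceptional event, therefore, $G_m\ge\exp(\alpha_jqL_j/2)=e^{1/\eta}$. By Markov's inequality the event has probability at most $e^{-1/\eta}\le\eta$.

The quantity $C_{j,a}$ is a function of the public history with values in $[0,1]$. By Lemma \ref{lem:hide}, its expectation under the deviation is at most $\E[C_{j,a}\mid i\text{ is absent}]+\eta$. Averaging over the starts and summing over the tasks proves the lemma.
\end{proof}

\begin{lemma}\label{lem:influence}
Let $\Delta_{i,j}=\E[Z_j\mid i\text{ is absent}]-\E[Z_j]$. Then $\sum_i\Delta_{i,j}^2\le1/(4\epsilon)$ for every good $j$.
\end{lemma}

\begin{proof}
Let $\epsilon_i\ge\epsilon$ be the probability that $i$ is absent. If $\epsilon_i=1$ then $\Delta_{i,j}=0$. For the remaining buyers, the random variables
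\[ \phi_i=\frac{\mathbf{1}[i\text{ is absent}]-\epsilon_i}{\sqrt{\epsilon_i(1-\epsilon_i)}} \]
have mean zero and are orthonormal, and $\E[Z_j\phi_i]=\Delta_{i,j}\sqrt{\epsilon_i/(1-\epsilon_i)}$. Bessel's inequality gives $\epsilon\sum_i\Delta_{i,j}^2\le\mathrm{Var}(Z_j)\le1/4$.
\end{proof}

\begin{proof}{{\bf of Theorem \ref{thm:main}.}}
Take an optimal fractional allocation for the supply $y$. We may assume that it uses only bundles of size at most $\Lambda$, and gives nothing to absent buyers. Let $x_{i,j}$ be the expected number of copies of good $j$ that it gives to buyer $i$. Then $\sum_ix_{i,j}\le y_j$, and $x_{i,j}\le\Lambda k_j$ by (\ref{eq:small}).

Consider the deviation in which buyer $i$, if present, draws $S$ from the lottery of his type and plays {\tt Blend-In}$(S)$. It uses only his own information. Summing Lemma \ref{lem:buy} over the buyers, and then applying Lemma \ref{lem:Z}, we get
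\begin{align*}
U+R\ &\ge\ \OPT(y)-\sum_{i,j}x_{i,j}\big(\E[Z_j]+\Delta_{i,j}+2\eta\big)\\
&\ge\ \OPT(y)-\sum_jy_j(p_j+9\eta)-\sum_{i,j}x_{i,j}\Delta_{i,j}.
\end{align*}
For each good $j$ we have $\sum_ix_{i,j}^2\le\Lambda k_jy_j\le2\Lambda k_j^2$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:influence},
\[ \sum_ix_{i,j}\Delta_{i,j}\ \le\ k_j\sqrt{\frac{\Lambda}{2\epsilon}}\ \le\ \eta k_j . \]
This proves (\ref{eq:main}).

The visitors have nonnegative utility, so $W\ge U+\Rev\ge U+p\cdot\kk$. The bound on the welfare now follows from (\ref{eq:main}) with $y=\kk$.
\end{proof}

\subsection{Prices and Revenue}

The average prices approximately satisfy the characterization (\ref{eq:super}) of Walrasian prices, and this pins down the revenue.

\begin{corollary}\label{cor:prices}
In the setting of Theorem \ref{thm:main}, let $D=(19\eta+\rho)m+R$. Then
\begin{equation}\label{eq:approx}
\OPT(y)\le\OPT(\kk)+p\cdot(y-\kk)+D\qquad\text{for all }0\le y\le2\kk .
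\end{equation}
Moreover, let $0<\delta<1$, and let $p^+$ and $p^-$ be Walrasian prices for the supplies $(1+\delta)\kk$ and $(1-\delta)\kk$ respectively. Then
\[ p^+\cdot\kk-D/\delta\ \le\ \Rev\ \le\ p^-\cdot\kk+D/\delta . \]
\end{corollary}

\begin{proof}
The equilibrium induces a fractional allocation that is feasible for $\kk$, and the visitors pay at most $\rho m$ in expectation. Hence $U\le\OPT(\kk)-\Rev+\rho m$. Together with (\ref{eq:main}) this gives
\begin{equation}\label{eq:rev}
\OPT(y)\le\OPT(\kk)+p\cdot y-\Rev+D .
\end{equation}
Since $\Rev\ge p\cdot\kk$, we obtain (\ref{eq:approx}). Taking $y=(1\pm\delta)\kk$ in (\ref{eq:rev}), and using $p\cdot\kk\le\Rev$ again, we get
\[ \OPT((1+\delta)\kk)-\OPT(\kk)-D\ \le\ \delta\Rev\ \le\ \OPT(\kk)-\OPT((1-\delta)\kk)+D . \]
By (\ref{eq:super}), the left side is at least $\delta\,p^+\cdot\kk-D$ and the right side is at most $\delta\,p^-\cdot\kk+D$.
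\end{proof}

We now let the noise vanish. Fix a base market with $\OPT>0$, in which each buyer wants at most $d$ items. The $N$-th {\em replica} has $N$ independent copies of each buyer and supply $N\kk$. We add standard noise to it, with
\[ \epsilon=\eta=1\big/\big\lfloor (N/64d^2)^{1/12}\big\rfloor \qquad\text{and}\qquad \gamma=\eta^2/4 . \]

\begin{corollary}\label{cor:replica}
For every large $N$, take any selling order and any Bayes-Nash equilibrium of the $N$-th replica. As $N\to\infty$,
\begin{enumerate}
\item $W/N$ tends to the value $\OPT$ of the base market;
\item every limit point of the average prices is Walrasian for the base market;
\item $\liminf\Rev/N$ is at least the minimal Walrasian revenue of the base market.
\end{enumerate}
\end{corollary}

\begin{proof}
The valuations are $(d^2/N)$-small and $d^2/N\le\eta^{12}/64$, so Theorem \ref{thm:main} applies. The optimum of the replica with supply $Ny$ lies between $(1-\epsilon)N\OPT(y)$ and $N\OPT(y)$. The first claim follows, since the visitors contribute only $O(\epsilon N)$ to the welfare.

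Dividing (\ref{eq:approx}) by $N$, we see that a limit point of $p$ satisfies (\ref{eq:super}) at $y=\kk$ for all $0\le y'\le2\kk$. By concavity it does so for all $y'\ge0$, so it is Walrasian. The last claim follows because $\Rev/N\ge p\cdot\kk$ and $p$ stays in $[0,1]^\ell$.
\end{proof}

\section{Larger Buyers}\label{sec:size}

Take one good with $k$ copies, and buyers who want $d$ of them. If $d^2/k\to0$, then Theorem \ref{thm:main} bounds the loss by $10\eta k+o(k)$ in every $o(k)$-equilibrium. One might hope that $d=o(k)$ would suffice. This is not the case, since a buyer who takes many more than $\sqrt{k}$ items can be detected.

\begin{theorem}\label{thm:size}
Fix standard noise, and let $d=o(k)$ be such that $d^2/k\to\infty$. There are markets with $k$ copies of one good, $(d^2/k)$-small concave valuations and $\OPT=k$, which have an $o(k)$-equilibrium where the buyers' welfare is $o(k)$.
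\end{theorem}

\begin{proof}
There are $n=\lceil2k/d\rceil$ buyers, and a present buyer values $s$ copies at $\min\{s,d\}$. Since $\epsilon\le1/2$, we have $\OPT=k$. Let $\theta=(d\sqrt{k})^{1/2}$, so that $\sqrt{k}=o(\theta)$ and $\theta=o(d)$.

Let $N_t$ be the number of items sold in the first $t$ rounds. An {\em alarm} goes off at the end of the first round in which $N_t-\epsilon t\ge\theta$. Before the alarm no buyer bids, and visitors bid $\gamma$, which is a best response. After the alarm every present buyer bids $1$ in every round, and visitors play any best response.

Under this profile, $N_t-\epsilon t$ is a martingale up to the alarm. By Kolmogorov's inequality, the alarm goes off with probability at most $k/(4\theta^2)=o(1)$. So the buyers' expected welfare and expected payments are both $o(k)$.

Now consider a deviating buyer, and let $K$ be the number of rounds before the alarm in which he bids. In such a round $N_t-\epsilon t$ increases by $1-\epsilon$. In any other round before the alarm its expected change is zero. Up to the alarm it never exceeds $\theta+1$, so $(1-\epsilon)\E[K]\le\theta+1$. After the alarm every item costs him at least its marginal value, unless all other buyers are absent. His expected utility is therefore at most $2(\theta+1)+d\epsilon^{n-1}$. Since $n\to\infty$, the regrets sum to at most
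\[ 2n(\theta+1)+nd\epsilon^{n-1}+o(k)=o(k). \]
\end{proof}

\appendix

\section{Markets Without Absences}\label{app:absent}

In this appendix we prove Theorem \ref{thm:absent}. The idea is that some buyers are forced to buy items which they do not want.

\begin{proof}
The seller offers $k\ge2$ copies of a good $A$ and then $2k$ copies of a good $B$. There are $k$ {\em users}, who each want one copy of $A$ and value it at $1/4$. There are $k$ {\em blockers}, who each want one copy of $B$ and value it at $1$. So $m=3k$ and $\OPT=5k/4$.

Consider first the last $2k$ rounds as a separate game between the blockers and the visitors, in which a blocker leaves once he wins. Fix a Bayes-Nash equilibrium of this finite game. A blocker could bid $1/2$ until he wins. He would then fail only if at least $k+1$ visitors arrive, which by Markov's inequality has probability at most $2\epsilon\le1/12$. So every blocker has utility at least $11/24$ in this equilibrium. It remains an equilibrium when winners may stay, since a second copy is worthless.

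We now describe the full profile. Users never bid. In round $t\le k$, blocker $t$ bids $1/4$, no other buyer bids, and the visitor best responds. If the first $k$ prices are all at least $1/4$, the equilibrium above is played in the remaining rounds. Otherwise every blocker bids $1$ on every copy of $B$.

A user cannot gain, as every copy of $A$ costs at least $1/4$. A blocker gains nothing by raising a bid on $A$. If blocker $t$ lowers his bid in round $t$, he saves at most $1/4$. But with probability $1-\epsilon$ there is no visitor, the price falls below $1/4$, and he loses all his utility from $B$. His expected loss is at least $\frac{23}{24}\cdot\frac{11}{24}>\frac14$. So the profile is a Bayes-Nash equilibrium.

The users get nothing, and hence $W\le k+\epsilon m\le 9k/8=\frac9{10}\OPT$.
\end{proof}

\section{Letting the Seller Supply the Noise}\label{app:seller}

A seller whose market has no absences and no visitors can imitate both. Before the sale she secretly decides, for each buyer independently with probability $\epsilon\le1/2$, to ignore all his bids. In each round, with probability $\epsilon$, she enters a secret bid of her own, uniform on $\{\eta,2\eta,\ldots,1\}$. If this bid wins, she announces it as the price and keeps the item. None of this depends on the valuations, which may be common knowledge among the buyers.

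\begin{corollary}
Suppose that all valuations are $\Lambda$-small with $\Lambda\le\epsilon\eta^{11}/64$. For every selling order, every Bayes-Nash equilibrium of this auction gives the buyers an expected welfare of at least $\OPT-(10\eta+2\epsilon)m$.
\end{corollary}

\begin{proof}
An ignored buyer gets nothing whatever he does, so we may treat him as absent. This lowers the optimum by at most $\epsilon\OPT\le\epsilon m$. We treat the secret bids as visitors who bid their values.

The proof of Theorem \ref{thm:main} uses the visitors' incentives only through Lemma \ref{lem:visitor} and the fact that their utility is nonnegative. Both hold for these visitors. Indeed, in the notation of that lemma, a bid $b=w$ satisfying (\ref{eq:interval}) has $x<b\le c_t$, and so $\Pr[X_t<b\mid h_t]\ge\frac12\Pr[T<x\mid h_t]\ge\eta/2\ge q$. Theorem \ref{thm:main} therefore applies, and the imitated visitors account for at most $\epsilon m$ of $W$.
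\end{proof}

\section{What Remains Open}

Our guarantee is asymptotic and additive. It gives a price of anarchy close to $1$ when $\OPT$ is large compared with $\eta m$. The exponent $1/11$ is far too weak to say anything about markets of moderate size, and we have not tried to optimize it. Small markets, such as the demand reduction example of \cite{HM}, are outside the scope of the theorem.

Theorem \ref{thm:size} shows that the threshold $\sqrt{k}$ is tight for approximate equilibria only. We do not know whether exact equilibria remain efficient for some larger buyers. We also use the independence of the types, both to choose the target bundles and in Lemma \ref{lem:influence}. It would be interesting to know how much correlation can be allowed.

\end{document}
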